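\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\oQ}{\overline{\Q}}\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1.}\ }
\newcommand{\cvd}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}[theorem]{Main Theorem}

\begin{document}
\title{Bounded periods of continued fractions for quadratic irrationals built from power sums}
\author{Claude}
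\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\alpha,\beta,\gamma$ be rational-valued power sums with arbitrary algebraic roots, and suppose that $\alpha$ has a dominant root or, more generally, a square dominant part. We prove that on each residue class of a suitable modulus the period of the continued fraction of $(\beta(n)+\sqrt{\alpha(n)})/\gamma(n)$ either has length tending to infinity or is given by power sums for all large $n$. For $\sqrt{\alpha(n)}$ we give a necessary and sufficient condition for the second case, which is decidable when the roots are rational. The proofs rest on an approximation theorem with Roth's exponent $2$. We also show that Vojta's inequality removes the hypothesis on $\alpha$ altogether.
\end{abstract}

\section{Introduction}

Let $\ell(\xi)$ be the length of the shortest period of the continued fraction of a real quadratic irrational $\xi$, and put $\ell(\xi)=0$ for rational $\xi$. The study of $\ell$ in families goes back to Schinzel \cite{Sch}, who considered $\sqrt{f(n)}$ for a polynomial $f$. We consider families defined by {\sl power sums}
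\begin{equation}\label{ps}
f(n)=b_1c_1^n+\dots+b_hc_h^n .
\end{equation}

Corvaja and Zannier \cite{CZ05} determined when the quotient of two power sums with integral roots has a continued fraction of bounded length. In their Final Remark (b) they asked about $\ell(\sqrt{\alpha(n)})$ when $\alpha$ has rational roots. For integral roots, Bugeaud and Luca \cite{BL} and Scremin \cite{Scr} gave a sufficient condition for this length to tend to infinity. The Main Theorem of \cite{Scr} treats integral roots and coefficients. It asserts that if the length is constant for infinitely many $n$ of one parity, then the partial quotients are power sums for all large $n$ of that parity. (We refer to the arXiv version. Remark 2 shows that the parity class must be replaced there by a finer progression.) Within a fixed quadratic field, the powers of one number were treated in \cite{CZ04}, and Kumar, Singh and Sprang \cite{KSS} found necessary conditions for a linear recurrence to have bounded periods.

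We shall describe the bounded periods in the families
\begin{equation}\label{xi}
\xi_n=\frac{\beta(n)+\sqrt{\alpha(n)}}{\gamma(n)},
\end{equation}
where $\alpha,\beta,\gamma$ take rational values but have arbitrary algebraic roots. We need a hypothesis (H) on $\alpha$, weaker than the existence of a dominant root, and none on $\beta$ and $\gamma$. In particular all power sums with real roots, and all simple recurrences in a real quadratic field, are covered. After a standard normalization, Main Theorem \ref{main} says that one infinite set of bounded periods determines the behaviour at {\sl every} large $n$. There is then a power sum $t$ such that the period is given by power sums when $t(n)\in\Z$, and has length $\gg n$ when $t(n)\notin\Z$. Theorem \ref{crit} says exactly when this happens for $\sqrt{\alpha(n)}$. For rational roots the condition is decidable, which answers the question of \cite{CZ05} completely.

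The main tool is Theorem \ref{roth}. The inequalities of \cite{CZ05}, \cite{Scr} and \cite{FH} bound the distance to a fraction $p/q$ from below by $q^{-k}e^{-\eps n}$, where $k$ depends on the power sums and $q$ is restricted. Obtaining $k=2$ is posed as a problem in \cite[Remark (v)]{CZ05}. We obtain it, apart from finitely many unavoidable families of fractions.

Finally, Theorem \ref{full} deduces from Vojta's conjectured inequality that (H) is superfluous. A proof of an effective form of Vojta's conjecture has recently been announced by OpenAI, and is quoted as a theorem in \cite{Sk}. We have not examined that proof. We therefore keep the inequality as an explicit hypothesis of Theorem \ref{full}; the other results in Section 3 are unconditional.

Several ideas are borrowed. Multiplying one small linear form by many monomials is the device of \cite{BCZ}. The Euclidean algorithm for power sums appears in \cite{CZ05}. Producing long periods from powers of an element of small norm is familiar for polynomial families; see \cite{Lou}.

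\section{Notation}

In (\ref{ps}) the {\sl roots} $c_i$ are distinct, and the $c_i$ and $b_i$ are nonzero elements of $\oQ\subset\mathbb C$. A power sum is {\sl rational} if its values are rational, that is, if it is fixed by the Galois group acting on roots and coefficients. We put $l(f)=\max|c_i|$. The {\sl dominant part} $f^*$ is the sum of the terms with $|c_i|=l(f)$, and $f$ has a {\sl dominant root} if $f^*$ has one term. We set $l(0)=0$ and $0^*=0$.

Let $\Gamma\subset\oQ^\times$ be a finitely generated, torsion-free, Galois-stable group. The power sums with roots in $\Gamma$ form a ring $\Lambda$ of Laurent polynomials over $\oQ$. It is factorial, and its units are the sums with one term. We have $(fg)^*=f^*g^*$, and $l$ extends to a non-archimedean absolute value on $\Frac\Lambda$. Let $\Lambda^+$ be the subring of sums whose roots are algebraic integers. Let $\Sigma$ and $\Sigma^+$ consist of the rational elements of $\Lambda$ and $\Lambda^+$, and put $\cF=\Frac\Sigma$.

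The values of $f\in\Sigma^+$ have bounded denominators and are eventually periodic modulo $\Z$. By Kronecker's theorem, a nonzero $f\in\Sigma^+$ has $l(f)\ge1$, with equality only for constants.

We always assume that $\alpha,\beta,\gamma$ are rational, with $\alpha(n)\ge0$ and $\gamma(n)\neq0$ for large $n$. We call them {\sl normalized} if they lie in $\Sigma$ and the roots of $\alpha$ are squares in $\Gamma$. This is no restriction. If the roots generate a group $\Gamma_0$ with torsion of order $w$, replace $n$ by $2wn+r$ for $0\le r<2w$, and take $\Gamma=\Gamma_0^w$. For rational roots it suffices to replace $n$ by $2n+r$, and we take $\Gamma$ to be generated by primes. Our hypothesis is
\begin{equation}\tag{H}
\alpha^*\ \text{is a square in}\ \Lambda .
\end{equation}
For normalized $\alpha$ it holds if there is a dominant root, hence if all roots are real. It also holds if $\alpha$ is a constant multiple of a square in $\Lambda$.

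Matrices act on numbers by M\"obius transformations. A {\sl functional expansion} on an arithmetic progression $P$ consists of a $2\times2$ matrix $W$ of power sums and of power sums $b_1,\dots,b_R$, with roots not necessarily in $\Gamma$, such that $W(n)\in\GL_2(\Z)$ and $b_i(n)\in\Z$ for all large $n\in P$. It {\sl represents} $\xi_n$ if all $b_i(n)$ are positive, $R=\ell(\xi_n)$, and
\begin{equation}\label{rep}
\xi_n=W(n)\,[\overline{b_1(n),\dots,b_R(n)}].
\end{equation}
By Serret's theorem, $b_1(n),\dots,b_R(n)$ is then the period of $\xi_n$.

\section{Statements}

The first result says that all very good rational approximations to the numbers (\ref{xi}) come from finitely many quotients of power sums.

\begin{theorem}\label{roth}
Let $\alpha,\beta,\gamma$ be normalized and satisfy {\rm(H)}, and let $\eps,C>0$. There are $\rho_1,\dots,\rho_s\in\cF$ such that, for all large $n$, every fraction $p/q$ with
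\begin{equation}\label{ineq}
|\xi_n-p/q|<q^{-2}e^{-\eps n},\qquad 0<q\le e^{Cn},
\end{equation}
is one of $\rho_1(n),\dots,\rho_s(n)$. The same holds with no upper bound on $q$ if $q^{-2}$ is replaced by $q^{-2-\eps}$.
\end{theorem}

\noindent{\bf Remark 1}\quad The case $\alpha=0$ is that of \cite{CZ05}. The exponent $2$ is optimal by Dirichlet's theorem. The exceptions cannot be omitted, as the approximation $2^n$ to $\sqrt{4^n+1}$ shows.

\medskip
If $\alpha$ is a square in $\Sigma$, every $\xi_n$ is rational. The next theorem treats the remaining case.

\begin{main}\label{main}
Let $\alpha,\beta,\gamma$ be normalized and satisfy {\rm(H)}, with $\alpha$ not a square in $\Sigma$. Suppose that $\ell(\xi_n)$ does not tend to infinity. Then there are $t\in\Sigma^+$ and $M\ge1$ such that $\cB=\{n:t(n)\in\Z\}$ is, up to a finite set, a union of classes modulo $M$, and the following hold.
\begin{itemize}
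\item[\rm(a)] We have $\ell(\xi_n)\gg n$ for all large $n\notin\cB$.
\item[\rm(b)] On each class in $\cB$ there are finitely many functional expansions such that, for every large $n$ in the class, one of them represents $\xi_n$. In particular $\ell(\xi_n)$ is bounded on $\cB$.
\item[\rm(c)] If $\alpha$ and $\gamma$ have dominant roots, one expansion for each class suffices.
\end{itemize}
\end{main}

For square roots this gives the whole continued fraction, in the form considered in \cite{Scr}.

\begin{corollary}\label{cor}
Let $\alpha$ be a rational power sum which has a dominant root or has only real roots. There is $M\geq1$ such that for each $r$ one of the following holds.
\begin{itemize}
\item[\rm(1)] $\ell(\sqrt{\alpha(Mm+r)})\to\infty$ as $m\to\infty$.
\item[\rm(2)] For large $m$, $\sqrt{\alpha(Mm+r)}$ is given by a rational power sum in $m$.
\item[\rm(3)] There are power sums $\beta_0,\dots,\beta_R$ and a fixed sign such that for all large $m$ we have the continued fraction expansion
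$$\alpha(Mm+r)^{\pm1/2}=[\beta_0(m);\overline{\beta_1(m),\dots,\beta_R(m)}].$$
\end{itemize}
\end{corollary}

The next theorem tells which alternative occurs.

\begin{theorem}\label{crit}
Let $\alpha$ be normalized, satisfy {\rm(H)}, and be neither constant nor a square in $\Sigma$. Then $\ell(\sqrt{\alpha(n)})$ is bounded on some infinite set if and only if there are $x,y$ such that
\begin{itemize}
\item[\rm(i)] $x,\,y,\,\alpha y\in\Sigma^+$, $y\ne0$ and $x^2-\alpha y^2=1$;
\item[\rm(ii)] $x/y=[b_0;b_1,\dots,b_s]$ for some $b_0,\dots,b_s\in\Sigma^+$;
\item[\rm(iii)] $2x(n)\in\Z$ for infinitely many $n$.
\end{itemize}
In that case the Main Theorem holds for $\sqrt{\alpha(n)}$ with $t=2x$. If the roots of $\alpha$ are rational, there is an algorithm which decides whether such $x,y$ exist, and finds them if they do.
\end{theorem}

The last statement removes (H).

\begin{theorem}\label{full}
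Assume Vojta's inequality {\rm(V)}, stated in Section 4. If $\alpha,\beta,\gamma$ are normalized and {\rm(H)} fails, then $\ell(\xi_n)\to\infty$. Thus, under {\rm(V)}, the Main Theorem holds without {\rm(H)}.
\end{theorem}

The examples in Remarks 2--4 are verified at the end of Section 5.

\medskip\noindent{\bf Remark 2}\quad Let $\alpha(n)=(2^n-1)^2+7$ and let $n$ be even. The period of $\sqrt{\alpha(n)}$ has length $2$ if $6\mid n$, and length $\gg n$ otherwise. So one cannot take $M=2$ in Corollary \ref{cor}, even for integral roots and coefficients.

\medskip\noindent{\bf Remark 3}\quad Condition (ii) does not follow from (i) and (iii). Put $T=6^n$ and
$$\alpha(n)=81^n(4T+5)(4T^3-3T^2+2T-1).$$
Then $x=8T^5+10T^4-1$ and $y=2\cdot4^n(T+1)$ solve Pell's equation in integers, and yet $\ell(\sqrt{\alpha(n)})\to\infty$. The example is suggested by Cohn's non-elementary matrix \cite{Co}.

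\medskip\noindent{\bf Remark 4}\quad The Main Theorem is false for recurrences with multiple roots. The period of $\sqrt{4^n+n}$ has length at most $2$ if $n$ is a power of $2$, and length $\gg n/\log n$ otherwise.

\medskip\noindent{\bf Remark 5}\quad Without dominant roots, (b) may need several expansions. For $v=(2+i)^n+(2-i)^n$ we have $\sqrt{v^2+1}=[|v|;\overline{2|v|}]$, and $v$ changes sign infinitely often on every progression.

\section{Auxiliary results}

Let $K$ be a number field and $S$ a finite set of places containing the infinite ones. Absolute values are normalized so that the product formula holds and $\prod_{v\mid\infty}|x|_v=|x|$ for $x\in\Q$. We write $H$ for the height and $h=\log H$. We use the Subspace Theorem of Schmidt and Schlickewei in the following form \cite[Ch.~7]{BG}.

\begin{theorem}\label{sub}
For $v\in S$ let $L_{1,v},\dots,L_{d,v}$ be independent linear forms in $d$ variables over $K$, and let $\eta>0$. The nonzero $\mathbf x\in\cO_S^d$ with $\prod_{v\in S}\prod_i|L_{i,v}(\mathbf x)|_v<H(\mathbf x)^{-\eta}$ lie in finitely many proper subspaces of $K^d$.
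\end{theorem}

The next result is due to Evertse \cite{Ev} and to van der Poorten and Schlickewei; see also \cite[Section 3 and Appendix]{KSS}.

\begin{lemma}\label{growth}
Let $f\neq0$ be a power sum over $K$ whose roots $c_i$ generate a torsion-free group. For a place $v$ put $l_v(f)=\max|c_i|_v$. Then $|f(n)|_v=l_v(f)^ne^{o(n)}$ as $n\to\infty$.
\end{lemma}

In particular, an equality between elements of $\Frac\Lambda$ which holds for infinitely many $n$ is an identity. Hence an element of $\Frac\Lambda$ with infinitely many rational values is Galois-invariant and lies in $\cF$. We use both facts without comment.

We also need Levin's theorem \cite{Le}, as stated in \cite[Theorem 1.1]{GW}. Put $\log\gcd(a,b)=-\sum_v\min\{0,\log\max(|a|_v,|b|_v)\}$.

\begin{theorem}\label{levin}
Let $f,g\in\oQ[X_1,\dots,X_r]$ be nonconstant, coprime, and not both zero at the origin, and let $\eps>0$. In a finitely generated subgroup of $\mathbb G_m^r(\oQ)$, all points $\mathbf u$ outside finitely many translates of proper algebraic subgroups satisfy $\log\gcd(f(\mathbf u),g(\mathbf u))<\eps\max_ih(u_i)$.
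\end{theorem}

The last two statements are used only for Theorem \ref{full}. The first is Vojta's inequality \cite[Conjecture 3.4.3]{Vo}, in which $m_S$ is the sum of the local Weil functions over $S$.

\medskip\noindent{\bf(V)}\quad{\it Let $X$ be a smooth projective variety over $K$, with canonical divisor $K_X$. Let $\cD$ be a simple normal crossings divisor, $\mathcal A$ an ample divisor, and $\eps>0$. Then $m_S(\cD,x)+h_{K_X}(x)\le\eps h_{\mathcal A}(x)+O(1)$ for all $x\in X(K)$ outside a proper closed subset.}

\medskip
As is well known, (V) implies that integral points are not Zariski dense on a variety of log general type of positive dimension. The second statement is part of a theorem of Kawamata \cite[Theorem 27]{Ka}.

\begin{theorem}\label{kaw}
A normal variety with a finite morphism to a torus has a finite \'etale cover which is a fibre bundle, with a torus as fibre, over a variety of log general type (possibly a point).
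\end{theorem}

\section{Proofs}

We begin with a lemma on denominators.

\begin{lemma}\label{den}
Let $\rho\in\Frac\Lambda$. Suppose that for infinitely many $n$ there is a positive integer $d_n=e^{o(n)}$ such that $d_n\rho(n)$ is an algebraic integer. Then $\rho\in\Lambda^+$.
\end{lemma}

\pf{Proof of Lemma \ref{den}} We may assume $\rho\neq0$. Write $\rho=f/g$ with $f,g$ coprime in $\Lambda$. Divide both by the lexicographically least monomial of $g$, and make a triangular change of basis in $\Gamma$. Then $g$ becomes a polynomial with nonzero constant term, coprime to any polynomial obtained from $f$ by multiplying by a monomial. Choose $K$ and $S$ so that the basis $c_1,\dots,c_r$ of $\Gamma$ and all the coefficients are $S$-units.

A translate of a proper algebraic subgroup contains only finitely many of the points $(c_1^n,\dots,c_r^n)$. So Theorem \ref{levin} gives
$$-\sum_{v\notin S}\log\max(|f(n)|_v,|g(n)|_v)=o(n);$$
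this is trivial if $f$ or $g$ is a unit. For the given $n$ the maximum is at most $|g(n)|_v/|d_n|_v$. By Lemma \ref{growth} and the product formula,
$$n\sum_{v\in S}\log l_v(g)+o(n)=-\sum_{v\notin S}\log|g(n)|_v=o(n).$$
Thus the roots of $g$ form a projective point of logarithmic height zero. As $\Gamma$ is torsion-free, $g$ has one term, and $\rho\in\Lambda$. At each finite place we have $|\rho(n)|_v\le e^{o(n)}$ for the given $n$, so $l_v(\rho)\le1$ by Lemma \ref{growth}. \cvd

\pf{Proof of Theorem \ref{roth}} If $\alpha\ne0$, write $\alpha=\delta^2+\nu$ with $\delta^2=\alpha^*$. By Lemma \ref{growth}, $\nu(n)/\delta(n)^2$ tends to zero exponentially. Truncate the binomial series for $\sqrt\alpha=\pm\delta(1+\nu/\delta^2)^{1/2}$ and treat the two signs separately. We obtain $f,g\in\Lambda$, $g\neq 0$, with $|\xi_n-f(n)/g(n)|\le e^{-(2C+\eps)n}$. If $\alpha=0$, take $f=\beta$ and $g=\gamma$. In either case (\ref{ineq}) implies
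\begin{equation}\label{small}
|p\,g(n)-q\,f(n)|\ll l(g)^n\,q^{-1}e^{-\eps n}.
\end{equation}

Let $K\subset\mathbb C$ be a Galois number field containing $\Gamma$ and the coefficients of $f,g$. Choose $S$ so that $\Gamma$ consists of $S$-units. Let $I$ be a large cube in $\Gamma\cong\Z^r$. Let $I^\circ$ be the set of $c\in I$ such that $ca\in I$ for every conjugate $a$ of a root of $f$ or $g$. Then $|I^\circ|/|I|\to1$ as the cube grows. Consider the point $\mathbf x$ with the $2|I|$ coordinates
$$X_c=p\,c^n,\qquad Y_c=q\,c^n\qquad(c\in I).$$

At the finite places of $S$ take the coordinates as linear forms. An infinite place has the form $|z|_v=|\sigma z|^{d_v}$, with $\sigma\in\mathrm{Gal}(K/\Q)$ and $\sum_v d_v=1$. Write $\sigma^{-1}g=\sum g_aa^n$ and $\sigma^{-1}f=\sum f_aa^n$. Give $\Gamma$ a total group order refining the comparison of the numbers $|\sigma a|$, and let $a_v$ be the largest root of $\sigma^{-1}g$. Thus $|\sigma a_v|=l(g)$. At $v$ take the coordinates, except that for $c\in I^\circ$ we replace $X_{ca_v}$ by
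$$L_c=\sum_a g_aX_{ca}-\sum_af_aY_{ca}.$$
This system is triangular, hence independent. By (\ref{small}),
$$|L_c(\mathbf x)|_v=|c|_v^n\,|p\,g(n)-q\,f(n)|^{d_v}\ll|ca_v|_v^n\,(q^{-1}e^{-\eps n})^{d_v}.$$

In the double product the factors $|c|_v^n$ cancel by the product formula. With $p_*=\max(1,|p|)$ we get
$$\prod_{v\in S}\prod_i|L_{i,v}(\mathbf x)|_v\ll(p_*q)^{|I|-|I^\circ|}\,e^{-\eps n|I^\circ|}.$$
Now $p_*q\le e^{C'n}$ with $C'$ independent of $I$. For a large fixed cube the right side is therefore at most $e^{-\eps n/2}$, while $H(\mathbf x)\le e^{O(n)}$. By Theorem \ref{sub}, each solution with $n$ large satisfies one of finitely many equations $p\,U(n)=q\,V(n)$, with $U,V\in\Lambda$ not both zero. Discard the equations that occur for only finitely many $n$. The others have $U\ne0$ and $V/U\in\cF$. This proves the first assertion.

The number $\xi_n$ has degree at most $2$ and height $e^{O(n)}$. Liouville's inequality gives $C_0$ such that
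\begin{equation}\label{liou}
|\xi_n-p/q|\ge e^{-C_0n}q^{-2}\qquad\text{whenever }p/q\ne\xi_n .
\end{equation}
So a reduced fraction with $|\xi_n-p/q|<q^{-2-\eps}e^{-\eps n}$ has $q\le e^{O(n)}$, whether or not it equals $\xi_n$. The second assertion follows from the first. \cvd

Taking $\beta=0$, $\gamma=1$ and $p/q=\xi_n$, we see that under (H)
\begin{equation}\label{sq}
\alpha(n)\text{ is a square in $\Q$ infinitely often}\ \Longrightarrow\ \alpha\text{ is a square in }\Sigma .
\end{equation}

\medskip
The next lemma concerns a single real quadratic irrational $\xi$, with conjugate $\xi'$. For a column vector $w=(p,q)$ put
$$\varphi(w)=\frac{(p-q\xi)(p-q\xi')}{\xi-\xi'} .$$
If $W\in\GL_2(\Z)$ has first column $w$, then
\begin{equation}\label{phi}
W^{-1}\xi-W^{-1}\xi'=\frac{\det W}{\varphi(w)} .
\end{equation}
The Farey graph joins two points of $\PP^1(\Q)$ when their primitive vectors have determinant $\pm1$. We write $\mathrm{dist}$ for its distance. By Euclid's algorithm, points whose primitive vectors have determinant $\pm d$ are at distance at most $d$.

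\begin{lemma}\label{arith}
Let $G\in\SL_2(\Q)$ fix $\xi$, and let $d$ be a positive integer such that $dG$ is integral.
\begin{itemize}
\item[\rm(a)] If $\tr G\notin\Z$, and $d^{2J}|\varphi(w)|<1/2$ for some primitive $w\in\Z^2$ and some integer $J\geq0$, then $\ell(\xi)>J$.
\item[\rm(b)] If $G\in\SL_2(\Z)$ and $G\ne\pm1$, then $\ell(\xi)\le2\,\mathrm{dist}(\rho,G\rho)$ for every $\rho\in\PP^1(\Q)$.
\end{itemize}
\end{lemma}

\pf{Proof of Lemma \ref{arith}} (a) Take a prime $p$ with $|\tr G|_p>1$, and let $m_j$ be the $p$-adic maximum norm of $G^jw$. The identity $G+G^{-1}=\tr G$ gives $\max(m_{j-1},m_{j+1})>m_j$. Replacing $G$ by $G^{-1}$ if necessary, we have $m_1>m_0$, and then $m_0<m_1<m_2<\cdots$.

Let $w_j=\lambda_jG^jw$ be primitive, with $0<\lambda_j\le d^j$. The $\lambda_j$ are distinct because $|\lambda_j|_p=1/m_j$. As $G$ preserves $\varphi$, the numbers $|\varphi(w_j)|=\lambda_j^2|\varphi(w)|$, for $0\le j\le J$, are distinct and less than $1/2$. By (\ref{phi}), there is $\omega_j$ equivalent to $\xi$ with $|\omega_j-\omega_j'|=1/|\varphi(w_j)|>2$. A change of sign and an integer translation make $\omega_j$ reduced, that is, $\omega_j>1$ and $-1<\omega_j'<0$. These $J+1$ numbers are distinct, and exactly $\ell(\xi)$ reduced numbers are equivalent to $\xi$.

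(b) Let $r_i$ be the convergents of $\xi$. Farey edges do not cross, and the edge $r_ir_{i+1}$ separates the earlier convergents from the later ones. So a path from $r_j$ to $r_{j+s}$ meets each pair $\{r_i,r_{i+1}\}$ with $j\le i<j+s$, and has at least $s/2$ vertices. One of $G^{\pm1}$ shifts all convergents of large index by a positive multiple of $\ell(\xi)$. Applying it $k$ times gives $k\ell(\xi)/2\le k\,\mathrm{dist}(\rho,G\rho)+O(1)$. Let $k\to\infty$. \cvd

Theorem \ref{roth} controls only the direction of a vector $(p,q)$. The following lemma recovers the vector itself.

\begin{lemma}\label{lift}
Let $k$ be a number field, $E\subset\cO_k^\times$ a subgroup of finite index, and $\Pi$ a $2\times2$ matrix over $\Lambda^+$. Suppose that, for infinitely many $n$, $\Pi(n)$ is the projector onto $z_n$ along $z_n'$, where $z_n,z_n'\in\cO_k^2$ have a fixed determinant $d\ne0$. Then there is a vector $Z$ of power sums such that $Z(n)\in Ez_n$ for infinitely many of these $n$.
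\end{lemma}

\pf{Proof of Lemma \ref{lift}} The matrix $\Pi$ has rank one and trace one. As $\Lambda$ is factorial, $\Pi=UV^{T}$ with $U,V\in\Lambda^2$ and $V^TU=1$. Let $K$ be a Galois extension of $k$, of degree $g$, containing all the data. Write $z_n=\lambda_nU(n)$ with $\lambda_n\in K^\times$.

Let $v$ be a finite place, and use maximum norms for vectors. We have $l_v(U)l_v(V)\le1$, since $\Pi$ has entries in $\Lambda^+$. Also $|U(n)|_v|V(n)|_v\ge1$. The trivial upper bounds for $U(n)$ and $V(n)$ now give
$$C_v^{-1}l_v(U)^n\le|U(n)|_v\le C_v\,l_v(U)^n,$$
with $C_v=1$ for almost all $v$. Moreover $|d|_v\le|z_n|_v\le1$. If $\mathfrak a$ is the fractional ideal generated by the roots of $U$, it follows that the ideals $\lambda_n\mathfrak a^n$ lie in a finite set. Fix this ideal, and fix $n$ modulo the class number of $K$. Then $N_{K/k}(\lambda_n)=b\,c^nu_n$ with fixed $b,c\in\oQ^\times$ and with $u_n\in\cO_k^\times$.

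Each $\sigma\in\mathrm{Gal}(K/k)$ fixes $\Pi$, so $\sigma U=\mu_\sigma U$ with $\mu_\sigma$ a unit of $\Lambda$. Since $\sigma z_n=z_n$, we get $\lambda_n=\sigma(\lambda_n)\mu_\sigma(n)$. The product over $\sigma$ gives $\lambda_n^g=b_1c_1^nu_n$ with fixed $b_1,c_1$. Fix the class of $u_n$ modulo $E^g$. Then $(e_n\lambda_n)^g=b_2c_1^n$ for suitable $e_n\in E$. Hence $e_n\lambda_n=b_3c_3^n$ for infinitely many $n$, and we take $Z(n)=b_3c_3^nU(n)$. \cvd

Call two distinct points $\rho,\rho'\in\PP^1(\cF)$ {\sl adjacent} if the projector onto $\rho$ along $\rho'$ has entries in $\Sigma^+$. Call two points {\sl connected} if a finite chain of adjacent points joins them. Both relations are symmetric and invariant under $\GL_2(\Sigma^+)$.

If $w,w'$ are primitive integer vectors on $\rho(n),\rho'(n)$, the least common denominator of the entries of the projector at $n$ is $|\det(w,w')|$. So Lemma \ref{den} gives the following principle.

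\medskip\noindent{\bf(A)}\quad{\it If $|\det(w,w')|=e^{o(n)}$ along an infinite set, then $\rho$ and $\rho'$ are adjacent. If they are adjacent, this determinant is bounded for all large $n$.}

\pf{Proof of the Main Theorem \ref{main}} By (\ref{sq}), $\xi_n$ is irrational for large $n$. Put
$$N=\begin{pmatrix}\beta&(\alpha-\beta^2)/\gamma\\ \gamma&-\beta\end{pmatrix},\qquad D(b)=\begin{pmatrix}b&1\\1&0\end{pmatrix}.$$
Then $N^2=\alpha$, and the rational matrices fixing $\xi_n$ have the form $x+yN(n)$. The form $\varphi$ belonging to $\xi_n$ is
\begin{equation}\label{form}
\varphi_n(w)=\frac{F(w)(n)}{2\gamma(n)\sqrt{\alpha(n)}},\qquad F(p,q)=(\gamma p-\beta q)^2-\alpha q^2 .
\end{equation}
Let $A$ be any infinite set on which $\ell(\xi_n)$ has a constant value $R\geq1$. In Steps 1--3 we freely replace $A$ by infinite subsets.

\step{Step 1: the convergents} By (\ref{liou}), consecutive convergents of $\xi_n$ have denominators with ratio at most $e^{C_0n}$. Also $|\xi_n-\xi_n'|\ge e^{-O(n)}$. As soon as $\xi_n'$ lies outside the interval between two consecutive convergents, the next complete quotient has negative conjugate, and the one after it is reduced. So the periodic part begins while the denominators are $e^{O(n)}$.

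Number the convergents $w_i=(p_i,q_i)$ from such a place, so that
$$\xi_n=W_i\,\omega_i,\qquad W_i=(w_i,w_{i-1}),\qquad w_{i+1}=a_iw_i+w_{i-1}\qquad(i\ge0).$$
Here $\omega_i=\omega_{i+R}$ is reduced and $a_i=\lfloor\omega_i\rfloor$. For fixed $i$ we have
\begin{equation}\label{conv}
q_i\le e^{O(n)},\qquad\Big|\xi_n-\frac{p_i}{q_i}\Big|<\frac1{a_iq_i^2},\qquad|\varphi_n(w_i)|<\frac1{a_i},
\end{equation}
the last by (\ref{phi}). We may assume that each $(\log a_i)/n$ converges along $A$. Call $i$ {\sl large} if the limit is positive.

\step{Step 2: no index is large} Let $k_2X^2+k_1X+k_0$ be the primitive minimal polynomial of $\xi_n$, and let $\Delta_n$ be its discriminant. On $A$ we have $\Delta_n\le(\tr(D(a_0)\cdots D(a_{R-1})))^2+4=e^{o(n)}$. The three numbers $k_i^2/\Delta_n$ are symmetric rational functions of $\xi_n,\xi_n'$, so they are values of elements of $\cF$. Their least common denominator is $\Delta_n$. By Lemma \ref{den} these elements lie in $\Sigma^+$. Hence $\Delta_n$, and with it $\ell(\xi_n)$, is bounded for {\sl all} large $n$. We take $t=0$.

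We may assume that $\Delta_n=\Delta$ and $\omega_0=\omega$ are fixed on $A$. Apply (\ref{sq}) to $\Delta\alpha$ and fix a sign. Then $\xi_n$ and $\xi_n'$ are, on $A$, values of elements of $\Frac\Lambda$. Let $k=\Q(\omega)$, choose a positive integer $a$ with $a\omega\in\cO_k$, and put $z_n=W_0(a\omega,a)$. This vector and its conjugate $z_n'$ have determinant $\pm a^2(\omega-\omega')$, and we fix the sign. By Lemma \ref{den} their projector comes from a matrix over $\Lambda^+$.

Apply Lemma \ref{lift}, with $E$ the group of units preserving $\Z+\Z\omega$. We get $Z(n)=W(n)(a\omega,a)$ on $A$, where $W(n)\in\GL_2(\Z)$ and $\xi_n=W(n)\omega$. This equation and its conjugate express the entries of $W(n)$ as power sums. So (\ref{rep}) holds on $A$, with constant $b_i$.

\step{Step 3: some index is large} Renumber so that the large indices in $[0,2R]$ are $0=i_0<i_1<\dots<i_s=2R$; they include $R$. By (\ref{conv}) and Theorem \ref{roth}, we may assume that $p_{i_j}/q_{i_j}=\rho_j(n)$ on $A$, with $\rho_j\in\cF$. The number $|\det(w_{i_j},w_{i_{j+1}})|$ is the continuant of the $a_i$ with $i_j<i<i_{j+1}$, so it is $e^{o(n)}$. By (A), $\rho_j$ and $\rho_{j+1}$ are adjacent, and these continuants are bounded. We may therefore assume that $a_i$ is constant on $A$ whenever $i$ is not large, and that $\det W_0$ is constant.

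By Lemma \ref{lift} with $k=\Q$ and $E=\{1\}$, each $w_{i_j}$ is given on $A$ by power sums. A vector $w_i$ with $i_j<i<i_{j+1}$ is a combination of $w_{i_j}$ and $w_{i_{j+1}}$ with constant rational coefficients. So $w_0,\dots,w_{2R}$ are all given by power sums, and so are $W_1$ and $a_i=\pm\det(w_{i+1},w_{i-1})$ for $1\le i\le R$. Again (\ref{rep}) holds on $A$.

The matrix $W_RW_0^{-1}=x+yN(n)$ has determinant $(-1)^R$ and sends $w_0$ to $w_R$. Hence $x/y=-\det(w_R,N(n)w_0)/\det(w_R,w_0)$ is the value of some $\tau\in\cF$. The matrix
$$G=(-1)^R\,\frac{(\tau+N)^2}{\tau^2-\alpha}$$
takes on $A$ the integral values $W_{2R}W_0^{-1}$. By Lemma \ref{den}, $G\in\SL_2(\Sigma^+)$. It commutes with $N$, and $G\rho_0=\rho_s$ is connected to $\rho_0$. We take $t=\tr G$. This is nonconstant, since $t(n)\ge a_0$ on $A$.

\step{Step 4: all large $n$, in the case of Step 3} Let $d$ be a common denominator of all the matrices $G(n)$.

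Suppose that $t(n)\in\Z$. Then $G(n)^j=s_jG(n)-s_{j-1}$, where $s_0=0$, $s_1=1$ and $s_{j+1}=t(n)s_j-s_{j-1}$. For $m=|\SL_2(\Z/d\Z)|$ we have $d\mid s_m$, so $G(n)^m\in\SL_2(\Z)$. This matrix is not $\pm1$, because $|t(n)|>2$. The points $\rho_0$ and $G^m\rho_0$ are connected, so by (A) their values at $n$ are at bounded Farey distance. By Lemma \ref{arith}(b), $\ell(\xi_n)$ is bounded on $\cB$.

Now let $w,w'$ be primitive vectors on $\rho_0(n),\rho_1(n)$. By (\ref{form}), there is $\kappa\in\cF$ such that for all large $n$
$$\kappa(n)=\frac{\varphi_n(w)\varphi_n(w')}{\det(w,w')^2}.$$
On $A$ we have $|\kappa(n)|<1/a_0$ by (\ref{conv}). Hence $l(\kappa)<1$ by Lemma \ref{growth}, and $\kappa(n)$ is exponentially small for all large $n$. The determinant is bounded by (A). So there is $c>0$ such that, for every large $n$, one of $|\varphi_n(w)|,|\varphi_n(w')|$ is less than $e^{-cn}$. If $t(n)\notin\Z$, Lemma \ref{arith}(a) gives $\ell(\xi_n)\gg n$. This proves (a).

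\step{Step 5: proof of\/ {\rm(b)}} Fix $t$. As $\ell(\xi_n)$ is bounded on $\cB$, Steps 1--3 show that every infinite subset of $\cB$ contains an infinite set $A$ on which (\ref{rep}) holds with fixed power sums $W,b_i$ and with $R=\ell(\xi_n)$. Choose a progression $P$, meeting $A$ in an infinite set, on which all the roots involved and their conjugates generate a torsion-free group. By Lemma \ref{den} for this group, the restrictions to $P$ of the $b_i$ and of the entries of $W$ are rational and have algebraic integer roots. After shrinking $P$, they are integers for all large $n\in P$, and $\det W=\pm1$ identically. So we have a functional expansion on $P$.

There are only countably many pairs consisting of a progression and a functional expansion on it. Let $Z_1,Z_2,\dots$ be the corresponding sets of $n$ for which $\xi_n$ is represented. Suppose that no finite union of them contains all large $n\in\cB$. Choose $n_1<n_2<\cdots$ in $\cB$ with $n_j\notin Z_1\cup\dots\cup Z_j$. This sequence meets every $Z_i$ in a finite set, contrary to what we have just proved. So finitely many expansions suffice. Take for $M$ a common multiple of their moduli and of an eventual period of $t$ modulo $\Z$.

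\step{Step 6: proof of\/ {\rm(c)}} It is enough to show that $P$ can be shrunk, still meeting $A$ in an infinite set, so that the expansion represents $\xi_n$ for all large $n\in P$. The covering argument can then be repeated with such pairs only.

Put $W^{(i)}=WD(b_1)\cdots D(b_{i-1})$, and let the power sum $h_i$ be the value of $F$ at its first column. Let $\omega^{(i)}$ be the purely periodic continued fraction starting at $b_i(n)$. By (\ref{phi}) and (\ref{form}), on $A$ we have
$$h_i^2\,(\omega^{(i)}-\omega^{(i)\prime})^2=4\gamma^2\alpha,\qquad\omega^{(i)}-\omega^{(i)\prime}=b_i+O(1).$$
If $b_i$ is nonconstant on $P$, it grows exponentially. By Lemma \ref{growth}, $h_i^2b_i^2$ and $4\gamma^2\alpha$ then have the same dominant part, which has one term. So $h_i$ and $b_i$ have dominant roots. If all $b_i$ are constant, then $h_1^2$ is a constant multiple of $\gamma^2\alpha$, and $h_1$ has a dominant root.

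A real-valued power sum with a dominant root has eventually constant sign on each parity class. So we may assume that all $b_i(n)$ are positive for large $n\in P$, and that $h_j\gamma\det W^{(j)}$ has constant sign there for some $j$.

The matrix $WD(b_1)\cdots D(b_R)W^{-1}$ commutes with $N$ on $A$, hence on $P$. Its fixed point $W(n)\omega^{(1)}$ is therefore $\xi_n$ or $\xi_n'$. By (\ref{phi}) it is $\xi_n$ exactly when $h_j\gamma\det W^{(j)}>0$. This holds on $A$, hence for all large $n\in P$. Finally, an equality $b_i(n)=b_{i'}(n)$ that holds infinitely often in $P$ holds throughout $P$. So for large $n$ the period is no shorter than it is on $A$. \cvd

\pf{Proof of Corollary \ref{cor}} Normalize $\alpha$. It is then zero or has a dominant root. If it is a square in $\Sigma$, we get (2) on each parity class. Otherwise, by the Main Theorem, we need only consider a class with a single expansion. We may assume that all roots generate a torsion-free group.

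If $\theta>1$ is an irrational square root of a rational number, then $\lfloor\theta\rfloor+\theta$ is reduced. So for every large $n$ in the class there are an index $i$ and a sign with
$$\omega^{(i)}+\omega^{(i)\prime}=b_i(n),\qquad(\omega^{(i)}-\omega^{(i)\prime})^2=4\alpha(n)^{\pm1},\qquad 2\mid b_i(n).$$
Conversely, these conditions give $\alpha(n)^{\pm1/2}=\omega^{(i)}-b_i(n)/2$, which is an expansion as in (3). For fixed $i$ and sign, the first two conditions are equalities between quotients of power sums. They hold for all large $n$ or for only finitely many. The third is eventually periodic. Refining the modulus finishes the proof. \cvd

\pf{Proof of Theorem \ref{crit}} The points adjacent to $\infty$ are the elements of $\Sigma^+$. By induction, the chains starting at $\infty$ are the sequences of points $D(b_0)\cdots D(b_j)\infty$ with $b_i\in\Sigma^+$. A solution of (i) is the same as a matrix
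$$G=x+yN=\begin{pmatrix}x&\alpha y\\y&x\end{pmatrix}\in\SL_2(\Sigma^+),\qquad G\neq\pm1,$$
and (ii) says that $G\infty$ is connected to $\infty$. Here $x$ is nonconstant. Otherwise $l(y)\,l(\alpha y)=1$, so that $y$, $\alpha y$ and $\alpha$ would be constant.

Suppose that the period is bounded on an infinite set. Step 2 cannot occur, because bounded $\Delta_n$ would leave finitely many values for $\alpha(n)$. So Step 3 gives $G$ satisfying (i) and (iii). The preperiod of $\sqrt{\alpha(n)}$ has length at most $2$, so we can choose $w_0$ with boundedly many convergents before it. Apply the first paragraph of Step 3 to the vector $(1,0)$ and to those convergents, up to $w_0$, that precede an exponentially large partial quotient. It shows that $\infty$ is connected to $\rho_0$. Hence $\infty$ is connected to $G\rho_0$ and to $G\infty$, which is (ii).

Conversely, assume (i)--(iii). The first half of Step 4, with $\infty$ in place of $\rho_0$, bounds the period on the infinite set where $2x(n)\in\Z$. So Step 3 applies, and the second half of Step 4 supplies vectors on which $\varphi_n$ is exponentially small. Lemma \ref{arith}(a), for the present $G$, gives $\ell(\sqrt{\alpha(n)})\gg n$ when $2x(n)\notin\Z$. Thus we may take $t=2x$.

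From now on let the roots be rational. Then $\Sigma^+=\Q[X_1,\dots,X_r]$, where the $X_i$ are the $n$th powers of distinct primes.

\step{Deciding {\rm(ii)}} Work in the completion of $\Frac\Lambda$ with respect to $l$. By (H) it contains a square root $\theta$ of $\alpha$. For an element $\psi$ there is at most one $b\in\Sigma^+$ with $l(\psi-b)<1$. The {\sl Euclidean algorithm} fails if there is none, stops if $\psi=b$, and otherwise continues with $1/(\psi-b)$.

It stops on $\psi\in\cF$ if and only if $\psi$ is connected to $\infty$. Indeed, in a shortest chain no $b_j$ with $j\ge1$ is constant, since the points of index $j-2$ and $j$ would then be equal or adjacent. So $l(b_j)>1$ for $j\geq1$, and the $b_j$ are the output of the algorithm. On a quotient of polynomials each step is a finite division by leading terms, and the values of $l$ on the remainders are decreasing integers. Thus (ii) is decidable for given $x,y$.

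We claim that a solution of (i) satisfies (ii) if and only if the algorithm never fails on $\theta$. In particular the choice of solution does not matter. Change the sign of $y$, if necessary, so that $L=l(x+y\theta)>1$. If (ii) holds, the points $G^j\infty$ are connected to $\infty$ and converge to $\theta\notin\cF$. Failure at a given step is an open condition, so the algorithm does not fail on $\theta$.

Conversely, suppose that it never fails. Its convergents $p_j/q_j$ satisfy $l(p_j-q_j\theta)=1/l(q_{j+1})$, and $l(q_j)$ increases to infinity. Take a convergent $p/q$ with $l(p-q\theta)<l(q\theta)$, and put $(p',q')=G(p,q)$. From $p'\pm q'\theta=(x\pm y\theta)(p\pm q\theta)$ we get $l(q')=L\,l(q)$ and $l(q')\,l(p'-q'\theta)<1$. Choose $j$ with $l(q_j)\le l(q')<l(q_{j+1})$. The element
$$p'q_j-q'p_j=q_j(p'-q'\theta)-q'(p_j-q_j\theta)$$
of $\Sigma^+$ has $l<1$, so it vanishes. Hence $G(p/q)$ is connected to $\infty$. It is also connected to $G\infty$, and the claim follows.

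\step{Deciding {\rm(i)} and {\rm(iii)}} Write $\alpha=\alpha_0f^2$, with $\alpha_0$ a squarefree polynomial and $f\in\cF$. With $z=fy$, condition (i) becomes $x^2-\alpha_0z^2=1$ in polynomials, where $z\neq0$ is divisible by a computable polynomial $g$. If $\alpha_0$ is constant, then $x\pm z\sqrt{\alpha_0}$ are units of a polynomial ring. So $x$ is constant, and (i) has no solution.

Otherwise suppose that $\alpha_0$ involves $X_1$, and put $k=\Q(X_2,\dots,X_r)$. By Abel's classical criterion, there is a nontrivial solution in $k[X_1]$ exactly when the curve $Y^2=\alpha_0$ has two $k$-rational points at infinity whose difference is torsion in the Jacobian (see \cite{PT}). The solutions are then $\pm(x_m+z_m\sqrt{\alpha_0})=\pm(x_1+z_1\sqrt{\alpha_0})^m$, $m\in\Z$. The torsion order is effectively bounded: specialize $X_2,\dots,X_r$ to rational values of good reduction, and then reduce modulo two good primes. So $x_1,z_1$ can be found if they exist. Since $2x_m$ is a monic integer polynomial in $2x_1$, polynomial solutions with $z\ne0$ exist only if $x_1$, and hence $z_1$, is a polynomial. For the same reason (iii) holds for $x_m$, $m\ge1$, if and only if it holds for $x_1$. This is a finite check on an eventually periodic sequence.

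It remains to decide whether $g$ divides some
$$z_m=z_1\prod_{j=1}^{m-1}\big(2x_1-2\cos(j\pi/m)\big).$$
Compute the finitely many $c\in\oQ$ for which $x_1-c$ has a common factor with $g$. Let $m_0$ be a common denominator of the rational numbers $\vartheta\in(0,1)$ for which $\cos\pi\vartheta$ is one of them. Then $g$ divides some $z_m$ with $m\ge1$ if and only if it divides $z_{m_0}$. \cvd

For Theorem \ref{full} we need two standard consequences of (V). Let $c_1,\dots,c_r$ be a basis of $\Gamma$, and put $\mathbf u_n=(c_1^n,\dots,c_r^n)$.

\begin{lemma}\label{voj}
Assume {\rm(V)}.
\begin{itemize}
\item[\rm(a)] For $v\in S$ let $f_{1,v},\dots,f_{d,v}\in K[X_1,\dots,X_d]$ have Jacobian determinant $J_v\ne0$, and let $\eps>0$. Then all $\mathbf x\in\cO_S^d$ outside a hypersurface satisfy
$$\prod_{v\in S}\Big|\frac{J_v}{f_{1,v}\cdots f_{d,v}}(\mathbf x)\Big|_v\ll H(1:\mathbf x)^\eps .$$
\item[\rm(b)] Let $\Phi\neq0$ be a polynomial over $\oQ$, and suppose that $\Phi(\mathbf u_n,z_n)=0$ with $z_n\in\Q$ for infinitely many $n$. Then, for infinitely many of these $n$, $z_n$ is the value of a fixed quotient of power sums with roots in a torsion-free group $\Gamma'$ containing $\Gamma$ with finite index.
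\end{itemize}
\end{lemma}

\pf{Proof of Lemma \ref{voj}} (a) Take a resolution $X\to\PP^d$ on which the reduced inverse image $\cD$ of the hyperplane at infinity and of all the hypersurfaces $f_{i,v}=0$ has simple normal crossings. Let $K_X$ be the divisor of $\Omega=dX_1\wedge\dots\wedge dX_d$ on $X$. Put $\psi_v=J_v/\prod_if_{i,v}$. The form $\psi_v\Omega=\bigwedge_idf_{i,v}/f_{i,v}$ has at most simple poles along $\cD$, so $\mathrm{div}(\psi_v)+K_X+\cD\ge0$. Hence
$$\sum_{v\in S}\log|\psi_v(\mathbf x)|_v\le m_S(\cD,\mathbf x)+m_S(K_X,\mathbf x)+O(1).$$
The poles of $\Omega$ lie over infinity and $\mathbf x$ is $S$-integral, so $m_S(K_X,\mathbf x)\le h_{K_X}(\mathbf x)+O(1)$. Now apply (V), noting that $h_{\mathcal A}(\mathbf x)\ll h(1:\mathbf x)+1$ outside a proper closed subset.

(b) Every infinite set of points $\mathbf u_n$ is Zariski dense in $\mathbb G_m^r$. So we may assume that $\Phi$ is irreducible and involves its last variable. Let $X$ be the normalization of $\mathbb G_m^r$ in the field defined by $\Phi$. For large $n$ the pairs $(\mathbf u_n,z_n)$ give points of $X$ over a fixed number field. They are $S$-integral for some $S$ and Zariski dense, because $X\to\mathbb G_m^r$ is finite.

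By the Chevalley--Weil theorem they lift to a dense set of integral points on the cover given by Theorem \ref{kaw}. By (V) the base of that bundle is a point, so the cover is a torus. Its map to $\mathbb G_m^r$ is then a translate of an isogeny. Therefore $\Phi$ has a root in the Galois extension $\oQ(X_1^{1/m},\dots,X_r^{1/m})$ for some $m$, and splits there into linear factors. Let $\Gamma'$ be generated by fixed $m$th roots of $c_1,\dots,c_r$. \cvd

\pf{Proof of Theorem \ref{full}} Suppose that $\ell(\xi_n)=R$ on an infinite set $A$. We shall prove (H), and may assume $\alpha\ne0$. We first find a constant $\Delta\neq0$, a polynomial $\Phi\ne0$ and, for infinitely many $n$, rational numbers $z_n$ with
\begin{equation}\label{zn}
\Phi(\mathbf u_n,z_n)=0,\qquad z_n^2=\Delta\,\alpha(n)\,(1+O(e^{-n})).
\end{equation}
If $R=0$, take $z_n=\sqrt{\alpha(n)}$. If $R\ge1$, we use Step 1 and the first paragraph of Step 2, which on $A$ do not depend on (H). If no index is large, then $\Delta_n=\Delta$ infinitely often, and we take $z_n=\sqrt{\Delta\alpha(n)}$.

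Otherwise let $0$ be large, and put $(p,q)=w_{jR}$ for a large fixed $j$. By (\ref{conv}), there is $c>0$ such that on $A$
$$|p|,q\le e^{O(n)},\qquad q\,|p-q\xi_n|<e^{-cn},\qquad|p/q-\xi_n|\le e^{-n}|\xi_n-\xi_n'| .$$
Apply Lemma \ref{voj}(a) in the variables $(\mathbf u,p,q)$, choosing $S$ so that the $c_i$ are $S$-units. At the finite places take the coordinates. At the infinite places take $u_1,\dots,u_r,F,q$, where $F$ is the form in (\ref{form}), multiplied by a monomial in $\mathbf u$ to make it a polynomial. At our points the quotient
$$\frac{\partial F/\partial p}{F}=\frac1{p-q\xi_n}+\frac1{p-q\xi_n'}$$
is rational. By the product formula, the product in the lemma is $\gg1/(q|p-q\xi_n|)>e^{cn}$. For small $\eps$ and large $n\in A$, the point $(\mathbf u_n,p,q)$ therefore lies on the exceptional hypersurface, which we take to contain the coordinate hyperplanes.

The same holds for $(\mathbf u_n,mp,mq)$, for each fixed $m\ge1$. Hence, for large $n\in A$, every component of the equation of the hypersurface that is homogeneous in $(p,q)$ vanishes at our point. This gives a nontrivial polynomial relation between $\mathbf u_n$ and $p/q$. So $z_n=\gamma(n)p/q-\beta(n)$ satisfies (\ref{zn}) with $\Delta=1$.

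By Lemma \ref{voj}(b), $z_n=\rho(n)$ infinitely often, where $\rho\in\Frac\Lambda'$ and $\Lambda'$ is the ring of power sums with roots in $\Gamma'$. By (\ref{zn}) and Lemma \ref{growth}, $l(\rho^2-\Delta\alpha)<l(\alpha)$. Taking dominant parts, and using that $\Lambda'$ is factorial, we get $\alpha^*=\delta^2$ with $\delta\in\Lambda'$.

The characters of $\Gamma'/\Gamma$ act on $\Lambda'$ and send $\delta$ to $\pm\delta$. So the roots of $\delta$ lie in one coset of $\Gamma$. The square of the largest of them, for a total order on $\Gamma'$, is a root of $\alpha$ and hence a square in $\Gamma$. As $\Gamma'$ is torsion-free, that root lies in $\Gamma$. Thus $\delta\in\Lambda$, which is (H). \cvd

\pf{Verification of Remarks 2--4} For Remark 2, put $n=2m$ and $a=4^m-1$. Then $x=1+2a^2/7$ and $y=2a/7$ satisfy (i), and $x/y=[a;2a/7]$. We have $2x\in\Z$ exactly when $3\mid m$, and then $\sqrt{a^2+7}=[a;\overline{2a/7,2a}]$. Apply Theorem \ref{crit}.

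For Remark 3, Pell's equation follows from $(T+1)^2(4T^3-3T^2+2T-1)=4T^5+5T^4-1$. Also $\alpha=81^n((4T^2+T-1)^2+8T-6)$, so
$$\theta=9^n(4T^2+T-1)+(3/2)^n+\psi,\qquad l(\psi)<1 .$$
On either parity class the Euclidean algorithm fails on $\theta$ at the first step. By the claim in the proof of Theorem \ref{crit}, no solution of (i) satisfies (ii).

For Remark 4, if $n$ is a power of $2$ then $\sqrt{4^n+n}=[2^n;\overline{2^{n+1}/n,2^{n+1}}]$. Otherwise $x=1+2\cdot4^n/n$ and $y=2^{n+1}/n$ give a matrix $G$ with $\tr G\notin\Z$. Apply Lemma \ref{arith}(a) with $d=n$ and $w=(1,0)$. \cvd

\begin{thebibliography}{99}
\bibitem{BG} E. Bombieri, W. Gubler, {\it Heights in Diophantine Geometry}, Cambridge Univ. Press, 2006.
\bibitem{BCZ} Y. Bugeaud, P. Corvaja, U. Zannier, An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$, {\it Math. Z.} 243 (2003), 79--84.
\bibitem{BL} Y. Bugeaud, F. Luca, On the period of the continued fraction expansion of $\sqrt{2^{2n+1}+1}$, arXiv:math/0401341.
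\bibitem{Co} P. M. Cohn, On the structure of the $\GL_2$ of a ring, {\it Publ. Math. IH\'ES} 30 (1966), 5--53.
\bibitem{CZ04} P. Corvaja, U. Zannier, On the rational approximations to the powers of an algebraic number, {\it Acta Math.} 193 (2004), 175--191.
\bibitem{CZ05} P. Corvaja, U. Zannier, On the length of the continued fraction for values of quotients of power sums, {\it J. Th\'eor. Nombres Bordeaux} 17 (2005); arXiv:math/0401362.
\bibitem{Ev} J.-H. Evertse, On sums of $S$-units and linear recurrences, {\it Compositio Math.} 53 (1984), 225--244.
\bibitem{FH} C. Fuchs, S. Heintze, Approximation of values of algebraic elements over the ring of power sums, arXiv:2110.09925.
\bibitem{GW} N. Grieve, J. T.-Y. Wang, Greatest common divisors with moving targets and consequences for linear recurrence sequences, {\it Trans. Amer. Math. Soc.} 373 (2020); arXiv:1902.09109.
\bibitem{Ka} Y. Kawamata, Characterization of abelian varieties, {\it Compositio Math.} 43 (1981), 253--276.
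\bibitem{KSS} V. Kumar, V. Singh, J. Sprang, $S$-units and period length of continued fractions of linear recursions, arXiv:2509.14599.
\bibitem{Le} A. Levin, Greatest common divisors and Vojta's conjecture for blowups of algebraic tori, {\it Invent. Math.} 215 (2019), 493--533.
\bibitem{Lou} S. Louboutin, Une version effective d'un th\'eor\`eme de A. Schinzel sur les longueurs des p\'eriodes de certains d\'eveloppements en fractions continues, {\it C. R. Acad. Sci. Paris S\'er. I} 308 (1989), 511--513.
\bibitem{PT} A. J. van der Poorten, X. C. Tran, Quasi-elliptic integrals and periodic continued fractions, {\it Monatsh. Math.} 131 (2000), 155--169.
\bibitem{Sch} A. Schinzel, On some problems of the arithmetical theory of continued fractions I, II, {\it Acta Arith.} 6 (1961), 393--413, and 7 (1962), 287--298.
\bibitem{Scr} A. Scremin, On the period of the continued fraction for values of the square root of power sums, arXiv:math/0405390; {\it Acta Arith.} 123 (2006), 297--312.
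\bibitem{Vo} P. Vojta, {\it Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Math. 1239, Springer, 1987.
\bibitem{Sk} {\it Decidability of the Skolem Problem from Vojta's Conjecture}, preprint, arXiv:2612.25347.
\end{thebibliography}

\end{document}
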